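\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Q{{\mathbb Q}}
\def\Der{\mathrm{Der}}
\def\Hom{\mathrm{Hom}}
\def\B{B\mathrm{aut}_1}
\def\m{\mathfrak{m}}

\numberwithin{equation}{section}

\begin{document}

\title[Rational Realization: An Elementary Proof]{Even-dimensional Spheres and Products of Eilenberg--MacLane Spaces as Classifying Spaces: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P62}

\begin{abstract}
Bai, Liu and Zha proved that a simply-connected space $X$ with $\B(X)\simeq_\Q S^{2n}$ is $\pi$-infinite and has no nonzero rational Gottlieb element of degree greater than $2n-1$. For $\pi$-finite $X$, they also showed that $\B(X)$ is never $K(\Q^s,n)\times K(\Q^t,n+1)$ with $s,t\geq1$, and that $\B(X)\simeq_\Q K(\Q^r,n)$ with $r\geq2$ forces $X\simeq_\Q K(\Q^r,n-1)$. We give a short proof of all three theorems. The original argument maps a truncated acyclic closure into the derivations of the minimal model and proves an injectivity theorem for this map. We replace that construction by dividing out even generators one at a time, and use no auxiliary algebra.
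\end{abstract}

\keywords{Rational homotopy theory, classifying spaces, Sullivan minimal models, Gottlieb elements, derivations.}

\maketitle

\section{Introduction}

Fibrations with a given fibre $X$ are classified by maps into a space $B\mathrm{aut}(X)$ \cite{M,St}, whose universal cover is denoted by $\B(X)$. Sullivan \cite{S} showed how to compute the rational homotopy Lie algebra of $\B(X)$ from the derivations of the minimal model of $X$. Schlessinger's realization problem \cite[p.~519]{FHT} asks which simply-connected rational homotopy types occur as $\B(X)$.

Much of the work on this problem concerns spaces that are \emph{$\pi$-finite}, meaning that only finitely many of their rational homotopy groups are nonzero. Other spaces are called \emph{$\pi$-infinite}. Lupton and Smith \cite{LS1,LS2} showed that no $\pi$-finite space realizes $S^4$, $\mathbb{C}P^2$, $\mathbb{C}P^3$ or $\mathbb{C}P^4$. In \cite{LS3} they restricted the Gottlieb elements of an arbitrary space realizing $S^{2n}$ for $n\leq3$. Bai and Liu \cite{BL} reached $n\leq5$, and also treated products of Eilenberg--MacLane spaces in low degrees. The bounds on the degree were removed by Bai, Liu and Zha \cite{BLZ}.

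The purpose of this paper is to give a simpler proof of their three results, which are Theorems 1.1, 1.3 and 1.4 of \cite{BLZ}. The first concerns spheres.

\begin{theorem}\label{thm1}
Let $n\geq1$, and let $X$ be simply-connected with rational homology of finite type. If
$$\B(X)\simeq_\Q S^{2n},$$
then $G_k(X_\Q)=0$ for all $k>2n-1$, and $X$ is $\pi$-infinite.
\end{theorem}

The second excludes homotopy concentrated in two adjacent degrees.

\begin{theorem}\label{thm2}
Let $n\geq2$ and $s,t\geq1$. No simply-connected $\pi$-finite space $X$ with rational homology of finite type satisfies
$$\B(X)\simeq_\Q K(\Q^s,n)\times K(\Q^t,n+1).$$
\end{theorem}

The third recovers $X$ from its classifying space. For elliptic $X$ it is due to Bai, Liu and Xie \cite{BLX}; the elliptic spaces with $r=1$ had been determined by Yamaguchi \cite{Y}.

\begin{theorem}\label{thm3}
Let $n\geq3$ and $r\geq2$. If $X$ is simply-connected and $\pi$-finite with rational homology of finite type, and
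$$\B(X)\simeq_\Q K(\Q^r,n),$$
then $X\simeq_\Q K(\Q^r,n-1)$.
\end{theorem}

The proofs in \cite{BLZ} rest on the following construction \cite[Lemma 3.2]{BLZ}. The generators of the minimal model are filtered, and the acyclic closure of the first two stages is formed. Two successive inductions extend a Gottlieb cycle to a module map from a truncation of this closure to the derivations. A third induction, which uses a second acyclic closure, shows that the constant part of the map is injective on the module generators. The sequel \cite[Section 4]{BLZ2}, on $K(\Q,n)\times K(\Q,n+2)$, uses a map of the same kind on another auxiliary algebra.

We avoid this construction altogether. In each theorem one reduces to the case where every derivation cycle of positive degree with zero constant part is a boundary. Our observation is that this property survives division by the even generators at the bottom of the model (Lemma \ref{even}), by the usual induction along a regular sequence. In the quotient, a lowest odd generator $x$ satisfies $dx=0$ and $x^2=0$. The only equation that has to be solved is then $D\xi'=x\xi$.

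We keep three ideas from \cite[Section 3]{BLZ}: the exactness property just mentioned, the repeated lowering of degrees by an odd generator, and the contradiction obtained by applying two derivations to $dy$, for a suitable generator $y$, in both orders (see also \cite[Section 4.3]{BLZ2}). We arrange the lowering as an infinite descent, in the spirit of the Schenkman--Jacobson proof that a nilpotent Lie algebra has an outer derivation \cite{Ja}. No result of \cite{BLZ} or \cite{BLZ2} is assumed. Apart from the basic theory of minimal models, we quote only Theorems \ref{sul} and \ref{got}, which translate the statements into algebra.

\subsection*{Convention.} Spaces $X$ are simply-connected with rational homology of finite type. As usual in this problem, we work with rational spaces, so $\B(X)$ stands for $\B(X_\Q)$; compare \cite{LS3}. Elements and derivations are homogeneous.

\subsection*{Organization.} Section 2 fixes notation and recalls the translation into algebra. Section 3 contains three lemmas on derivations, and Section 4 deduces the theorems from them.

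\section{Preliminaries}

Our reference for minimal models is \cite{FHT}. Let $(A,d)=(\Lambda V,d)$ be the Sullivan minimal model of $X$, and put $\m=\Lambda^+V$. Then $V=V^{\geq2}$ has finite type and $dA\subset\m^2$. The space $X$ is $\pi$-finite exactly when $\dim V<\infty$.

A derivation $\theta$ of $A$ has \emph{degree} $|\theta|=k$ if it lowers degrees by $k$. It is determined by its values on a basis of $V$, and these may be prescribed freely in the appropriate degrees. Under the graded commutator, the derivations form a differential graded Lie algebra $\Der(A)$ with $D\theta=d\theta-(-1)^{|\theta|}\theta d$. For $k\geq1$ we abbreviate $H_k(\Der(A),D)$ to $H_k$. For $a\in A$, the derivation $a\theta\colon b\mapsto a\,\theta(b)$ has degree $|\theta|-|a|$, and
\begin{equation}\label{leib}
D(a\theta)=(da)\,\theta+(-1)^{|a|}a\,D\theta.
\end{equation}

We say that $\theta$ \emph{has values in} an ideal $J$ if $\theta(V)\subset J$, or equivalently $\theta(A)\subset J$. We write $\theta\equiv\theta'\pmod J$ if $\theta-\theta'$ has values in $J$. When $dJ\subset J$, such congruences are preserved by $D$.

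The \emph{constant part} of a derivation $\theta$ of degree $k$ is the linear form
$$L(\theta)=\theta|_{V^k}\colon V^k\longrightarrow A^0=\Q.$$
It vanishes if and only if $\theta$ has values in $\m$. The Leibniz rule and the inclusion $dA\subset\m^2$ give, for every $\theta$ and every $v\in V$,
\begin{equation}\label{lin}
\theta(\m^2)\subset\m,\qquad (D\theta)(v)\equiv\pm\,\theta(dv)\pmod{\m^2}.
\end{equation}
If $L(\theta)=0$, then even $\theta(\m^2)\subset\m^2$. Hence
\begin{equation}\label{dec}
L(\theta)=0\quad\Longrightarrow\quad D\theta\text{ has values in }\m^2.
\end{equation}
By \eqref{lin}, boundaries have zero constant part, so $L$ induces maps
$$L\colon H_k\longrightarrow\Hom(V^k,\Q),\qquad k\geq1.$$

\begin{theorem}[{\cite[Section 11]{S}}]\label{sul}
The graded Lie algebra $\bigoplus_{k\geq1}H_k$ is isomorphic to $\pi_*(\Omega\B(X_\Q))$ with the Samelson product.
\end{theorem}

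The \emph{Gottlieb group} $G_k(X)$ consists of the classes $\alpha\in\pi_k(X)$ for which $(\alpha,1_X)\colon S^k\vee X\to X$ extends over $S^k\times X$ \cite{G}.

\begin{theorem}[{\cite[Proposition 29.8]{FHT}}]\label{got}
The group $G_k(X_\Q)$ is isomorphic to the image of $L\colon H_k\to\Hom(V^k,\Q)$.
\end{theorem}

For $\pi$-finite spaces we need the following well-known fact; compare \cite[Proposition 2.2]{LS1}.

\begin{lemma}\label{top}
Suppose that $V^N\neq0$ and $V^{>N}=0$. Then $H_k=0$ for $k>N$, the map $L\colon H_N\to\Hom(V^N,\Q)$ is bijective, and $L$ is injective on $H_{N-1}$.
\end{lemma}

\begin{proof}
A derivation of degree at least $N-1$ maps $V$ into $A^{\leq1}=\Q$, so it is zero if its constant part is zero. This proves the vanishing and the injectivity. It also shows that $D\theta=0$ whenever $|\theta|=N$, which proves the surjectivity.
\end{proof}

\section{Derivation cycles modulo even generators}

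\begin{definition}
The algebra $A$ satisfies \emph{condition} (G) if $L$ is injective on $H_k$ for all $k\geq1$. Equivalently, every cycle of positive degree with values in $\m$ is a boundary.
\end{definition}

This is the condition $(\mathrm{G}_k)$ of \cite{BLZ}, imposed for all $k\geq1$.

Let $I_j$ be the ideal of $A$ generated by $V^{<j}$. An element of $I_j$ of degree at least $j$ lies in $\m^2$. Since $d$ is decomposable and $V=V^{\geq2}$, we have $dV^j\subset\Lambda^+V^{<j}\subset I_j$.

\begin{lemma}\label{even}
Suppose that $A$ satisfies {\rm(G)} and that $V^{<j}$ is concentrated in even degrees. Let $\xi$ be a derivation of positive degree with values in $\m$. If $D\xi\equiv0\pmod{I_j}$, then $\xi\equiv D\zeta\pmod{I_j}$ for some derivation $\zeta$.
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_l$ be a basis of $V^{<j}$. Each $dp_i$ is an element of odd degree in $\Lambda V^{<j}$, hence is zero. We prove the assertion with $(p_1,\dots,p_i)$ in place of $I_j$, for all $\xi$ at once, by induction on $i$. The case $i=0$ is (G).

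Put $J=(p_1,\dots,p_{i-1})$ and $p=p_i$, and suppose that $D\xi$ has values in $J+pA$. Choosing values on a basis of $V$, we find a derivation $\eta$ of degree $|\xi|-1+|p|>0$ with
$$D\xi\equiv p\eta\pmod J.$$
By \eqref{dec}, $D\xi$ has values in $\m^2$. As $p\notin J+\m^2$, it follows that $\eta$ has values in $\m$. Applying $D$ gives $p\,D\eta\equiv0\pmod J$. Since $p$ is a polynomial generator of $A/J$, we may cancel it to get $D\eta\equiv0\pmod J$. By induction, $\eta\equiv D\sigma\pmod J$ for some $\sigma$.

Now $\xi-p\sigma$ has values in $\m$, and $D(\xi-p\sigma)\equiv0\pmod J$. By induction again, $\xi-p\sigma\equiv D\zeta\pmod J$ for some $\zeta$. Thus $\xi\equiv D\zeta\pmod{J+pA}$.
\end{proof}

This allows us to lower the degree of a derivation while keeping its constant part nonzero.

\begin{lemma}\label{lower}
Suppose that $A$ satisfies {\rm(G)}, that $V^{<j}$ is concentrated in even degrees, and that $0\neq x\in V^j$. Let $\xi$ be a derivation with $|\xi|>j$, $L(\xi)\neq0$ and $x\,D\xi\equiv0\pmod{I_j}$. Then there is a derivation $\xi'$ with $|\xi'|<|\xi|$, $L(\xi')\neq0$ and $D\xi'\equiv x\xi\pmod{I_j}$. Moreover,
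\begin{equation}\label{val}
(D\xi')(v)\equiv x\,\xi(v)\pmod{\m^2}\qquad\text{for all }v\in V^{\geq|\xi|}.
\end{equation}
\end{lemma}

\begin{proof}
The derivation $x\xi$ has positive degree and values in $\m$. Since $dx\in I_j$, formula \eqref{leib} gives $D(x\xi)\equiv0\pmod{I_j}$. Lemma \ref{even} provides $\xi'$ of degree $|\xi|-j+1<|\xi|$ with $D\xi'\equiv x\xi\pmod{I_j}$. The two sides of \eqref{val} differ by an element of $I_j$ of degree at least $j$, which lies in $\m^2$. Finally, take $v\in V$ with $\xi(v)=1$. Then $(D\xi')(v)\notin\m^2$ by \eqref{val}, so $L(\xi')\neq0$ by \eqref{dec}.
\end{proof}

\begin{lemma}\label{two}
Suppose that $A$ satisfies {\rm(G)}. Let $\theta_1,\theta_2$ be cycles with linearly independent constant parts and $|\theta_1|\leq|\theta_2|=N$. Then $V^{<N}=0$. In particular, $|\theta_1|=|\theta_2|$.
\end{lemma}

\begin{proof}
Choose $y\in V^N$ with $\theta_2(y)=1$ and $\theta_1(y)\in\m$. The second condition is automatic if $|\theta_1|<N$, and can be arranged by linear independence if $|\theta_1|=N$. Call a derivation $\xi$ \emph{degenerate} if
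$$L(\xi)\neq0\qquad\text{and}\qquad(D\xi)(y)\in\m^2.$$
The cycle $\theta_1$ is degenerate. Let $q$ be the least degree of a degenerate derivation, so that $2\leq q\leq|\theta_1|\leq N$. Note that if Lemma \ref{lower} is applied to a derivation $\xi$ with $|\xi|\leq N$ and $\xi(y)\in\m$, then $\xi'$ is degenerate, by \eqref{val} with $v=y$.

\smallskip
\emph{Step 1: $V^{<q}$ is concentrated in even degrees.} Otherwise, let $x\in V$ be a nonzero element of least odd degree $j$, so that $j<q$. Consider the degenerate derivations $\xi$ with
$$|\xi|\leq N,\qquad \xi(y)\in\m,\qquad x\,D\xi\equiv0\pmod{I_j}.$$
The cycle $\theta_1$ is one of them. Any such $\xi$ has degree at least $q>j$, so Lemma \ref{lower} yields a degenerate $\xi'$ of smaller degree. We have $\xi'(y)\in\m$ because $|\xi'|<N$, and $x\,D\xi'\equiv x^2\xi=0\pmod{I_j}$ because $j$ is odd. Hence $\xi'$ is again one of them. This gives an infinite decreasing sequence of degrees, all at least $q$, which is impossible.

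\smallskip
\emph{Step 2: $q=N$.} Suppose that $q<N$. Take a degenerate $\xi$ of degree $q$, and $x\in V^q$ with $\xi(x)=1$. By Step 1, Lemma \ref{lower} applies to $x$ and $\theta_2$. It yields $\zeta$ with $(D\zeta)(y)\equiv x\pmod{\m^2}$. By \eqref{lin},
$$\zeta(dy)\in\pm x+\m^2,\qquad \xi(dy)\in\m^2.$$
Every derivation maps $\m^2$ into $\m$, so $\xi\zeta(dy)\in\pm1+\m$ and $\zeta\xi(dy)\in\m$. Therefore $[\xi,\zeta](dy)\notin\m$. But $[\xi,\zeta]$ is itself a derivation and $dy\in\m^2$, a contradiction.

\smallskip
\emph{Step 3: $V^{<N}=0$.} We now have $q=|\theta_1|=N$. If $0\neq x\in V^{<N}$, then by Step 1, Lemma \ref{lower} applies to $x$ and $\theta_1$. It yields a degenerate derivation of degree less than $q$, contrary to the choice of $q$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Theorem \ref{sul}, there is a cycle $\theta$ of degree $2n-1$ such that the classes of $\theta$ and $[\theta,\theta]=2\theta^2$ form a basis of $\bigoplus_{k\geq1}H_k$. Suppose that $G_k(X_\Q)\neq0$ for some $k>2n-1$. By Theorem \ref{got}, $k=4n-2$ and $L([\theta,\theta])\neq0$. As observed in \cite[Section 4]{LS3}, this forces $L(\theta)\neq0$: if $\theta$ had values in $\m$, then so would $\theta^2$. Hence (G) holds. Lemma \ref{two}, applied to $\theta$ and $[\theta,\theta]$, gives $2n-1=4n-2$, which is false. So $G_k(X_\Q)=0$ for all $k>2n-1$.

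If $X$ were $\pi$-finite, Lemma \ref{top} would show that the top degree of $V$ is $4n-2$ and that $L$ is nonzero on $H_{4n-2}$. We have just excluded this.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that such an $X$ exists. By Theorem \ref{sul}, $H_k\neq0$ exactly for $k=n-1$ and $k=n$. By Lemma \ref{top}, the top degree of $V$ is $n$, and $L$ is injective on $H_{n-1}$ and $H_n$. Thus (G) holds, and there are cycles of degrees $n-1$ and $n$ with nonzero constant parts. This contradicts Lemma \ref{two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Theorem \ref{sul}, $H_{n-1}\cong\Q^r$ and all other $H_k$ vanish. By Lemma \ref{top}, $V^{>n-1}=0$ and $L\colon H_{n-1}\to\Hom(V^{n-1},\Q)$ is bijective. Thus (G) holds. Since $r\geq2$, there are two cycles of degree $n-1$ with linearly independent constant parts, and Lemma \ref{two} gives $V^{<n-1}=0$. Hence $V=V^{n-1}\cong\Q^r$, that is, $X\simeq_\Q K(\Q^r,n-1)$.
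\end{proof}

\begin{remark}
Lemma \ref{two} has the same conclusion as \cite[Lemma 3.3]{BLZ}, where the injectivity of $L$ is assumed only in two ranges of degrees. We do not recover that refinement. The three theorems do not need it, since in each of the proofs above $L$ is injective in all positive degrees.
\end{remark}

\end{document}
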